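\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Co}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sch}[1]{\langle #1\rangle}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}

\title[Log-concavity and maximal tori]{Equivariant log-concavity for flag varieties and spaces of maximal tori in large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R_n^*$ be the cohomology of the flag variety of type A or B/C, viewed as a graded representation of the Weyl group. We prove that, for all sufficiently large $n$, the representation $R_n^{i-1}\otimes R_n^{i+1}$ embeds in $R_n^i\otimes R_n^i$ in every degree $i$. In type A this proves a conjecture of Gui for all but finitely many $n$; the conjecture was known in the three lowest and three highest degrees. In type B/C, where the statement fails for $n=2$, it answers a question of Gui. The result gives inequalities among the twisted Betti numbers of spaces of maximal tori in all degrees, inside and outside the stable range. The proof combines generating functions with Lie algebra cohomology.
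\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Church, Ellenberg, and Farb \cite{CEF}, Chen \cite{Che}, and Fulman, Jim\'enez Rolland, and Wilson \cite{FJW} studied the twisted cohomology of spaces of maximal tori in a fixed degree, as the rank tends to infinity. The stable range is linear in the rank, whereas the cohomology extends to a degree quadratic in the rank. In this paper we prove that in large rank the cohomology is equivariantly log-concave in all degrees. In type A this was conjectured, for every rank, by Gui \cite{G}.

\subsection{Flag varieties and maximal tori}

We treat the two types together. In type A, let $W_n=S_n$ and $\kappa=1$. In type B/C, let $W_n$ be the hyperoctahedral group $B_n$ and $\kappa=2$. The \emph{coinvariant algebra} $R_n^*$ is the quotient of $\Co[x_1,\dots,x_n]$ by the ideal generated by the homogeneous $W_n$-invariants of positive degree. By Borel \cite{B}, $R_n^i$ is the degree $2i$ cohomology of the flag variety. The graded character is
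\begin{equation}\label{char}
R(\sigma;q):=\sum_i \chi_{R_n^i}(\sigma)\,q^i=\frac{\prod_{j=1}^n(1-q^{\kappa j})}{\prod_r(1-q^r)^{X_r(\sigma)}(1+q^r)^{Y_r(\sigma)}},
\end{equation}
where $X_r$ and $Y_r$ count positive and negative $r$-cycles, and $Y_r=0$ in type A; see \cite{FJW,G}. The top degree is $\ell_n=\sum_j(\kappa j-1)$, and
\begin{equation}\label{duality}
R_n^{\ell_n-i}\cong R_n^i\otimes\det .
\end{equation}

Let $T(n,\Co)$ be the space of maximal tori in $\GL_n(\Co)$, $\mathrm{Sp}_{2n}(\Co)$, or $\mathrm{SO}_{2n+1}(\Co)$. Its twisted Betti numbers in a $W_n$-representation $V$ are
\[\dim H^{2i}(T(n,\Co),V)=\langle V,R_n^i\rangle_{W_n}.\]
Lehrer \cite{L} showed that these numbers determine the statistics of maximal tori over finite fields.

\subsection{Equivariant log-concavity}

\begin{definition}[\textbf{Equivariant log-concavity} \cite{GPY}]
A graded representation $V^*$ of a finite group is \emph{equivariantly log-concave in degree $i$} if $V^{i-1}\otimes V^{i+1}$ is isomorphic to a subrepresentation of $V^i\otimes V^i$.
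\end{definition}

Matherne, Miyata, Proudfoot, and Ramos \cite{MMPR} observed that representation stability reduces this property, in a fixed degree, to a finite computation. They carried out the computation in low degrees for configuration spaces, and Homan \cite{H} extended their range.

Gui \cite[Conjecture 1]{G} conjectured that in type A the algebra $R_n^*$ is equivariantly log-concave in every degree. He verified this by the same method for $i\le3$ and $i\ge \ell_n-3$. He also noted that the statement fails for $B_2$, and asked whether it holds for the other classical Weyl groups after stabilization. We know of no further results on these questions. Our main theorem is the following.

\begin{theorem}[\textbf{Log-concavity in all degrees}]\label{main}
There is an integer $n_0$ such that the following hold for all $n\ge n_0$ and all $i$.
\begin{itemize}
\item[(i)] \textbf{(Type A).} The $S_n$-representation $R_n^{i-1}\otimes R_n^{i+1}$ embeds in $R_n^i\otimes R_n^i$.
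\item[(ii)] \textbf{(Type B/C).} The $B_n$-representation $R_n^{i-1}\otimes R_n^{i+1}$ embeds in $R_n^i\otimes R_n^i$.
\end{itemize}
\end{theorem}

\begin{cor}[\textbf{Inequalities for twisted Betti numbers}]
For all $n\ge n_0$, all $i$, and every $W_n$-representation $V$,
\[\dim H^{2i}\big(T(n,\Co),V\otimes R_n^i\big)\ \ge\ \dim H^{2i-2}\big(T(n,\Co),V\otimes R_n^{i+1}\big).\]
\end{cor}

\begin{remark}[\textbf{The hypothesis on $n$}]
In type B/C some hypothesis on $n$ is necessary: $R_2^1\otimes R_2^3$ contains all four linear characters of $B_2$, and $R_2^2\otimes R_2^2$ contains only two. We have not computed $n_0$, and Gui's conjecture remains open for finitely many $n$. We do not treat type D, or the strong form of log-concavity considered in \cite{MMPR}.
\end{remark}

For an irreducible character $\chi$ of $W_n$, define
\[d_i(\chi)=\langle\chi,R_n^i\otimes R_n^i\rangle-\langle\chi,R_n^{i-1}\otimes R_n^{i+1}\rangle .\]
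In type B/C both terms vanish unless $\chi(-1)=\chi(1)$. We call such characters \emph{even}; in type A we call every character even. By \eqref{duality} we have $d_{\ell_n-i}=d_i$. Hence Theorem \ref{main} follows from the next two results.

\begin{theorem}[\textbf{Central degrees}]\label{central}
There is a constant $C_0$ such that, for all large $n$, we have $d_i(\chi)>0$ for every even $\chi$ and all $C_0n^{3/2}\le i\le \ell_n/2$.
\end{theorem}

\begin{theorem}[\textbf{Low degrees}]\label{low}
Fix any $C_0$. For all large $n$, we have $d_i(\chi)\ge0$ for every even $\chi$ and all $i\le C_0n^{3/2}$.
\end{theorem}

The exponent $3/2$ in Theorem \ref{central} is optimal. Indeed, an alternating polynomial in $n$ pairs of variables requires $n$ distinct monomials in two variables, so its degree is at least a constant times $n^{3/2}$.

\subsection{Generating functions and $\GL_2$-characters}

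Let $V(a,b)$, for $a\ge b\ge0$, be the irreducible $\GL_2$-representation with highest weight $(a,b)$. We call $a$ its \emph{height}, $a-b$ its \emph{spin}, and $a+b$ its \emph{degree}. For a symmetric power series $F(q,t)$, the coefficient of the character of $V(a,b)$ in $F$ is
\[F\sch{a,b}:=[q^at^b]\,(1-t/q)F(q,t).\]
Thus $d_i(\chi)=F_\chi\sch{i,i}$, where
\begin{equation}\label{Fchi}
F_\chi(q,t)=\frac1{|W_n|}\sum_{\sigma\in W_n}\chi(\sigma)R(\sigma;q)R(\sigma;t).
\end{equation}

We prove Theorem \ref{central} in Section \ref{SecCentral} by the saddle point method. In low degrees $d_i(\chi)$ is often zero, and an exact argument is needed. There we factor $F_\chi$ as the character of a genuine $\GL_2$-representation times an explicit product $G$ that does not depend on $\chi$. The coefficient $G\sch{\alpha,\beta}$ can be negative only when $\alpha$ is large and $\beta/\alpha$ is small. To show that such terms are outweighed, we construct in Section \ref{SecLower} a small space of $W_n$-invariant operators that lowers the height of every irreducible $\GL_2$-representation of large spin. Theorem \ref{low} is proved in Section \ref{SecLow}.

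Several ingredients have precedents. Gui and Xiong \cite{GX} relate equivariant log-concavity to $\mathfrak{sl}_2$-actions. Our factorization is close to the treatment of a single quadric by Sam and VandeBogert \cite{SV}. Lemma \ref{zerofree} is a noncommutative version of a standard induction for polymer models \cite{GK}. Lemma \ref{cohom} adapts Vogan's argument on lowest $K$-types \cite{V}; see also \cite{PZ,WZ}.

Throughout, $c$, $c'$, and $C$ denote positive constants that may change from line to line. They never depend on $n$, $i$, or $\chi$.

\section{Log-concavity in central degrees}\label{SecCentral}

\subsection{A saddle point lemma}

Let $F(q,t)$ be a symmetric power series with real coefficients, all of whose terms have degree divisible by $\kappa$. Let $q_0,t_0>0$ lie inside its domain of convergence, with $F(q_0,t_0)>0$. Put
\[\rho(\theta,\varphi)=\frac{F(q_0e^{\mathrm i\theta},t_0e^{\mathrm i\varphi})}{F(q_0,t_0)},\qquad r=\max(|\theta|,|\varphi|).\]

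\begin{definition}[\textbf{Peaks}]
Let $1\le T\le N$ and $\omega=T\sqrt N$. The point $(q_0,t_0)$ is a \emph{peak} with \emph{center} $(\mu_1,\mu_2)$ and \emph{scales} $(T,N)$ if the following hold.
\begin{itemize}
\item[(P1)] On the square $r\le c/T$ we have $\rho=\exp\big(\mathrm i(\mu_1\theta+\mu_2\varphi)-Q/2+E\big)$. Here $Q$ is a real quadratic form with $c'\omega^2r^2\le Q\le C\omega^2r^2$, and $|E|\le\min(Q/4,\,CNT^3r^3)$.
\item[(P2)] Outside this square, and outside its translate by $(\pi,\pi)$ if $\kappa=2$, we have $|\rho|\le e^{-c'N}$.
\end{itemize}
\end{definition}

\begin{lemma}[\textbf{Positivity at a peak}]\label{saddle}
Fix the constants in (P1) and (P2), and let $K$ be a fixed number. Let $\alpha\ge\beta$ with $\kappa\mid\alpha+\beta$. Suppose that $(q_0,t_0)$ is a peak, and that one of the following holds.
\begin{itemize}
\item[(i)] $q_0=t_0$, $\ \mu_1=\mu_2=(\alpha+\beta)/2$, and $\alpha-\beta\le K\omega$.
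\item[(ii)] $(\mu_1,\mu_2)=(\alpha,\beta)$ and $1-t_0/q_0\ge K_0/\omega$, where $K_0$ is large in terms of the constants in (P1).
\end{itemize}
Then for large $N$ we have $F\sch{\alpha,\beta}\ge c\,\omega^{-4}F(q_0,t_0)\,q_0^{-\alpha}t_0^{-\beta}$.
\end{lemma}

\begin{proof}
By Cauchy's formula, it suffices to bound below
\[\iint\rho(\theta,\varphi)\,e^{-\mathrm i(\alpha\theta+\beta\varphi)}\Big(1-\frac{t_0}{q_0}e^{-\mathrm i(\theta-\varphi)}\Big)\,d\theta\,d\varphi .\]
If $\kappa=2$, the two squares contribute equally. Their complement contributes $O(e^{-c'N})$, which is negligible. On the square $r\le c/T$,
\[\rho\, e^{-\mathrm i(\mu_1\theta+\mu_2\varphi)}=e^{-Q/2}+O\big(N^{-1/2}(\omega r)^3e^{-Q/4}\big).\]
In case (ii) the integral is therefore at least $c(1-t_0/q_0)\omega^{-2}-C\omega^{-3}$, which suffices.

In case (i), put $\psi=(\theta-\varphi)/2$ and $m=\alpha-\beta+1$. Averaging over the exchange of $\theta$ and $\varphi$ turns the integrand into $2\sin\psi\,\sin m\psi\cdot\rho\,e^{-\mathrm i\mu_1(\theta+\varphi)}$. The error term contributes $O(m\omega^{-4}N^{-1/2})$. We have $2\sin\psi\sin m\psi=\cos(m-1)\psi-\cos(m+1)\psi$. So the Gaussian term contributes, up to $O(e^{-cN})$, a number comparable to
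\[\omega^{-2}\big(e^{-(m-1)^2v/2}-e^{-(m+1)^2v/2}\big),\]
where $v\asymp\omega^{-2}$ is the variance of $\psi$. Since $m\le K\omega+1$, this is at least $cm\omega^{-4}$.
\end{proof}

\subsection{Estimates for the character generating function}

Let $C_1$ be a large constant, to be chosen below. In this subsection
\[-\frac1n\le s\le\frac1{C_1\sqrt n},\qquad T=\frac1{\max(s,1/n)},\]
so that $C_1\sqrt n\le T\le n$ for large $n$. The constants $c,c',C$ do not depend on $C_1$. Write $[d]_q=1+q+\dots+q^{d-1}$, so that $R(1;q)=\prod_j[\kappa j]_q$.

\begin{lemma}[\textbf{A zero-free region}]\label{zerofree}
Let $q=e^{-z}$ and $t=e^{-z'}$ with $|z-s|,|z'-s|\le 1/(4T)$. If $C_1$ is large, then
\[F_\chi(q,t)=\frac{\chi(1)}{|W_n|}R(1;q)R(1;t)\,e^{\xi(z,z')},\]
where $\xi$ is holomorphic, real at real points, and $|\xi|\le Cn^2/T^2$.
\end{lemma}

\begin{proof}
Give a positive or negative $r$-cycle $\gamma$ the weight
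\[w(\gamma)=\frac{(1-q)^r(1-t)^r}{(1\mp q^r)(1\mp t^r)},\]
and extend $w$ multiplicatively over cycles. Either $|z-s|\le s/4$, or $|z|\le5/(4n)$. In both cases, for $r\le n$,
\[|1-q|\le C/T,\qquad |1-q^r|\ge c|1-q|,\qquad |1+q^r|\ge c .\]
Hence $|w(\gamma)|\le(C/T)^{2(r-1)}$ for $r\ge2$. A negative $1$-cycle has weight $O(T^{-2})$, and a positive $1$-cycle has weight $1$.

Realize $\chi$ by real orthogonal matrices. For $I\subseteq\{1,\dots,n\}$, let $\Xi_I$ be the matrix $\sum w(\sigma)\sigma$, summed over the elements supported on $I$. By \eqref{char} and \eqref{Fchi}, $\Xi_{\{1,\dots,n\}}$ is the scalar that we wish to write as $e^{\xi}$. For $j\in I$,
\[\Xi_I=\Xi_{I\setminus j}+\sum_\gamma w(\gamma)\,\gamma\,\Xi_{I\setminus\operatorname{supp}\gamma},\]
where $\gamma$ runs over the nontrivial cycles in $I$ through $j$. At most $2^rn^{r-1}$ of these have length $r$.

We claim, by induction on $|I|$, that
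\[\|\Xi_I\Xi_{I\setminus j}^{-1}-1\|\le Cn/T^2\le\tfrac12 .\]
Indeed, $\Xi_{I\setminus\operatorname{supp}\gamma}\Xi_{I\setminus j}^{-1}$ is a product of $r-1$ inverses of ratios already bounded, so it has norm at most $2^{r-1}$. Summing the resulting geometric series proves the claim.

Thus $\Xi_{\{1,\dots,n\}}$ is a product of $n$ matrices $M_j$ within $Cn/T^2$ of the identity. Put $\xi=\chi(1)^{-1}\sum_j\operatorname{tr}\log M_j$. Taking determinants shows that $e^\xi$ is the required scalar up to a root of unity. Scaling the weights of the nontrivial cycles continuously to zero shows that this root of unity is $1$.
\end{proof}

\begin{lemma}[\textbf{Decay away from the peak}]\label{minor}
For each $c_0>0$ there is $c'>0$ such that the following holds when $C_1$ and $n$ are large. Let $q=e^{-s+\mathrm i\theta}$ and $t=e^{-s+\mathrm i\varphi}$. Suppose that $(\theta,\varphi)$ lies outside the square $r\le c_0/T$, and outside its translate by $(\pi,\pi)$ if $\kappa=2$. Then
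\[\sum_{\sigma\in W_n}|R(\sigma;q)R(\sigma;t)|\le e^{-c'n}R(1;e^{-s})^2 .\]
\end{lemma}

\begin{proof}
Let $1\le m\le n$ and $T_m=\min(T,m)$. Suppose that $\sigma\in W_m$ has $k(\sigma)$ cycles. We claim that, for the character of $R_m^*$,
\begin{equation}\label{crude}
\frac{|R(\sigma;q)|}{R(1;e^{-s})}\le C^m\,T_m^{\,k(\sigma)-m-\min(X_1(\sigma),Y_1(\sigma))}.
\end{equation}
If $s\ge1/m$, estimate \eqref{char} on the circle $|q|=e^{-s}$. Otherwise estimate it on $|q|=e^{1/m}$ and use the maximum principle. In either case the numerator is at most $C^m$, each factor of the denominator is at least $1/(2T_m)$, and one of $|1\pm q|$ is at least $1$. Also $R(1;e^{-s})\ge\prod_{j\le m}c\min(j,T)\ge(c'T_m)^m$. This proves \eqref{crude}. We will also use
\begin{equation}\label{stirling}
\sum_{\sigma\in W_m}x^{k(\sigma)}=\kappa^m x(x+1)\cdots(x+m-1)\le(4x)^m\qquad(x\ge m).
\end{equation}

Fix a small $\delta>0$. First consider those $\sigma\in W_n$ with $X_1(\sigma)=n-m>(1-\delta)n$. Then
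\[R(\sigma;q)=R(\sigma';q)\prod_{j>m}[\kappa j]_q\qquad\text{with }\sigma'\in W_m .\]
We may suppose that $c_0/T<|\theta|\le\pi$. For $j>n/2$, each of the first $\lfloor T/2\rfloor$ terms of $[\kappa j]_{|q|}$ is at least a fraction $c/T$ of the total. Hence $|[\kappa j]_q|\le e^{-2c''}[\kappa j]_{|q|}$, with $c''>0$ depending only on $c_0$. By \eqref{crude} and \eqref{stirling}, the relative contribution of these $\sigma$ is at most
\[e^{-c''n}\sum_{m<\delta n}\binom nmC^m\le e^{-c''n/2}\]
when $\delta$ is small. Elements with $Y_1(\sigma)>(1-\delta)n$ are handled in the same way, because $R(\sigma;q)=R(-\sigma;-q)$.

For each remaining $\sigma$, let $p$ be the number of points in cycles of length at least two. Then $p+\min(X_1,Y_1)\ge\delta n$. An element of $W_p$ without $1$-cycles has at most $p/2$ cycles. By \eqref{stirling} with $x=n$, the sum of $T^{2(k(\sigma)-p)}$ over such elements is at most
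\[T^{-2p}(T^2/n)^{p/2}(4n)^p\le(4/C_1)^p .\]
So \eqref{crude}, with $m=n$, bounds the relative contribution of the remaining $\sigma$ by $C^n(4/C_1)^{\delta n}$. This is at most $e^{-n}$ when $C_1$ is large.
\end{proof}

We can now prove Theorem \ref{central}.

\begin{proof}[Proof of Theorem \ref{central}]
On the disk $|z-s|\le1/(4T)$, each function $\log[\kappa j]_{e^{-z}}$ is holomorphic, with second and third derivatives $O(T^2)$ and $O(T^3)$. At $z=s$ its second derivative is the variance of a truncated geometric distribution. This is nonnegative, and it is at least $cT^2$ for $j>n/2$. By Lemma \ref{zerofree} and Cauchy's estimates, the derivatives of $\xi$ of order $p\le3$ are $O(nT^p/C_1^2)$ on the disks of half the radius.

Hence, for large $C_1$, condition (P1) holds for $F_\chi$ at $q_0=t_0=e^{-s}$ with scales $(T,n)$, on a square whose width does not depend on $C_1$. Lemmas \ref{zerofree} and \ref{minor} give $|\rho|\le\exp(-c'n+Cn/C_1^2)$ in the region of (P2). So (P2) holds after enlarging $C_1$.

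The center is $(\mu(s),\mu(s))$, where $\mu$ is continuous and
\[\mu(s)=-\frac{d}{ds}\log R(1;e^{-s})+O(n^2/T).\]
At $s=1/(C_1\sqrt n)$ we have $\mu(s)\le2nT=2C_1n^{3/2}$. The first term equals $\ell_n/2$ at $s=0$, and the variance bound gives $\mu(-1/n)\ge\ell_n/2+cn^2-O(n)$. So every $i$ with $2C_1n^{3/2}\le i\le\ell_n/2$ equals $\mu(s)$ for some $s$. Lemma \ref{saddle}(i) now gives $F_\chi\sch{i,i}>0$.
\end{proof}

\section{Lowering heights by invariant operators}\label{SecLower}

Let $A=\Co[x,y]$. We call its homogeneous piece $A_l=V(l,0)$ the $l$th \emph{level}. The groups $W_n$ and $\GL_2$ have commuting actions on
\[A^{\otimes n}=\Co[x_1,y_1,\dots,x_n,y_n].\]
Write $e=x\partial_y$, $f=y\partial_x$, and $h=[e,f]$. Fix a $U(2)$-invariant inner product on $A$. A \emph{constituent} means an irreducible $\GL_2$-subrepresentation.

\begin{definition}[\textbf{One-body operators}]
Let $\mathcal E$ be the space of endomorphisms of $A_{\le n^2}$ that preserve the level modulo $\kappa$. An element $\vartheta\in\mathcal E$ acts on $A_{\le n^2}^{\otimes n}$ by the Leibniz rule. We call the result a \emph{one-body operator}. These operators commute with $W_n$.
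\end{definition}

The aim of this section is the following result.

\begin{theorem}[\textbf{Lowering heights}]\label{lower}
There is an absolute constant $C_3$ with the following property. Let $n$ be large, and let $\Delta$ be an integer with $n^{1/3}\le\Delta\le n^2$. Then there is a space $\cU$ of operators on $A_{\le n^2}^{\otimes n}$, stable under conjugation by $\GL_2$, such that:
\begin{itemize}
\item[(i)] $\cU$ is spanned by products of at most $2\Delta$ one-body operators;
\item[(ii)] $\dim\cU\le\exp(C_3\Delta^{2/3})$;
\item[(iii)] if $V$ is a constituent of height $a$, spin at least $20\Delta$, and degree at most $n^2/2$, then $\cU V$ has a constituent of height at most $a-\Delta$.
\end{itemize}
\end{theorem}

\subsection{Short steps and long steps}

Let $\fg$ be a product of general linear Lie algebras, with a copy of $\gl_2$ mapping into it. Assume that, in the defining representation of each factor, the eigenvalues of $x\partial_x$ form an interval of integers. We call these eigenvalues \emph{$x$-degrees}. Order a weight basis of each defining representation by increasing $x$-degree. Let $\fn\subset\fg$ be spanned by the matrix units that strictly lower the $x$-degree. It is the nilradical of a parabolic subalgebra, and it contains $f$.

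Let $S$ be an irreducible finite-dimensional $\fg$-module of highest weight $\nu$. Kostant's theorem \cite{K} says that $H^1(\fn,S)$ has one irreducible summand, for the Levi factor, for each simple root $\gamma$ in $\fn$. The highest weight of that summand is $s_\gamma\nu-\gamma$. We call the $x$-degrees of the weights $s_\gamma\nu$ the \emph{critical heights} of $S$. The element $x\partial_x$ is central in the Levi factor. So every class in $H^1(\fn,S)$ that is homogeneous for $x\partial_x$ has $x$-degree one more than a critical height.

\begin{lemma}[\textbf{Short steps}]\label{cohom}
Let $w$ be the largest eigenvalue of $\operatorname{ad}h$ on $\fg$. Let $V\subseteq S$ be a constituent of spin at least $2w$, whose height $a$ is not critical. Then $\fg V$ has a constituent of height less than $a$.
\end{lemma}

\begin{proof}
Suppose not. Then every weight vector in $\fg V$ of $x$-degree less than $a$ lies in $f(\fg V)$. Let $v\in V$ be a highest weight vector. We define a homogeneous cochain $\zeta\colon\fn\to\fg V$ with $\zeta(f)=v$ and
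\[f\zeta(\vartheta)=\vartheta v+\zeta([f,\vartheta])\qquad(\vartheta\in\fn).\]
To do so, choose a basis of $\fn$ consisting of $\gl_2$-weight vectors and containing $f$, and treat the basis vectors in order of increasing $x$-degree. The right-hand side is then already defined, and has $x$-degree less than $a$, so the equation can be solved. For $\vartheta=f$ it holds with $\zeta(f)=v$.

The equation says that $d\zeta(f,\cdot)=0$. By Cartan's formula, $d\zeta$ is invariant under $f$. If $d\zeta\ne0$, then a nonzero value $d\zeta(\vartheta,\vartheta')$ of least $x$-degree is killed by $f$. But its $h$-weight is at least $\operatorname{spin}(V)+2-2w>0$, which is impossible. So $\zeta$ is a cocycle. It is not a coboundary, since $v\notin fS$. Its $x$-degree is $a+1$, so $a$ is critical. This is a contradiction.
\end{proof}

On a single high level we can take much longer steps. Let $h_l$ be the one-body operator given by $h$ on $A_l$ and by zero on the other levels.

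\begin{lemma}[\textbf{Long steps}]\label{long}
Let $n$ be large, $m\le n$, and $(\log n)^2<l\le n^2$. Let $V\subseteq A^{\otimes m}$ be a constituent of height $a$ and spin $j\ge256\,l$. Suppose that a unit highest weight vector $v$ satisfies $\langle h_lv,v\rangle\ge1$. Then $\gl(A_l)V$ has a constituent of height at most $a-l/8$.
\end{lemma}

\begin{proof}
Let $N_u$ be the operator that counts the tensor factors equal to $x^uy^{l-u}$, and put $n_u=\langle N_uv,v\rangle$. The hypothesis says that $\sum_u(2u-l)n_u\ge1$.

We claim that $n_u-n_{u'}\ge l^{-2}$ for some $u,u'$ with $u-u'\ge l/4$. Suppose not, and give $u$ the mass $|2u-l|$. Let $m_1\le m_2$ be the total masses of the ranges $l/2<u<3l/4$ and $u\ge 3l/4$. Let $\bar n_1,\bar n_2$ be the weighted means of $n_u$ on these ranges, and let $\bar n_1',\bar n_2'$ be the means on their mirror images. Each of $\bar n_1-\bar n_2'$, $\bar n_2-\bar n_1'$, and $\bar n_2-\bar n_2'$ is less than $l^{-2}$. Therefore
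\[\sum_u(2u-l)n_u=m_1(\bar n_1-\bar n_2')+m_1(\bar n_2-\bar n_1')+(m_2-m_1)(\bar n_2-\bar n_2')<1 .\]
This contradiction proves the claim.

Let $\Theta$ be the one-body operator of the matrix unit sending the $u$th normalized monomial to the $u'$th. Then $[\Theta^*,\Theta]=N_u-N_{u'}$, so $\|\Theta v\|^2\ge l^{-2}$. The vector $\Theta v$ has $x$-degree at most $a-l/4$, and $h$-weight at least $j-2l\ge j/2$.

Suppose that the lemma fails. Then each isotypic component of $\Theta v$ lies at least $l/8$ steps below its highest weight. On a vector of $h$-weight $w$ that lies $d$ steps below its highest weight, $e$ multiplies the squared norm by $d(w+d+1)$. With $p=\lfloor l/16\rfloor$ we obtain
\[\|e^p\Theta v\|^2\ge(lj/32)^p\,l^{-2}.\]
On the other hand $e^p\Theta v=((\operatorname{ad}e)^p\Theta)v$, and $e$ has norm at most $l$ on $A_l$. So $\|e^p\Theta v\|\le n(2l)^p$. These two bounds give $2^p\le n^2l^2\le n^6$, which is false for large $n$.
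\end{proof}

\subsection{Constituents supported on bounded levels}

Fix $3\le L\le n^2$. Divide the levels $1,\dots,L$ into \emph{blocks}. The first block is $A_1\oplus A_{1+\kappa}$, and each remaining level is a block by itself. Order the blocks in any way. A block is \emph{large} if it is a level $l>(\log n)^2$, and \emph{small} otherwise.

For a block $B$, define a Lie algebra of one-body operators
\[\fg_B=\gl_2\times\gl(B)\times\gl_2 .\]
The first factor acts on the blocks before $B$, and the last acts on the blocks after $B$. Let $\mathfrak r_B=\gl_2\times\gl_2\times\gl_2$ be the subalgebra whose middle factor is the natural action of $\gl_2$ on $B$. We write $j_1,j_2,j_3$ for the spins of the three factors of $\mathfrak r_B$, regarded as commuting operators.

Write $U_N(\fg)$ for the span of products of at most $N$ elements of $\fg$. Put
\[\cU_L=\sum_{B\text{ small}}U_\Delta(\fg_B)+\sum_{B=A_l\text{ large}}U_\Delta(\mathfrak r_B)\,U_{\lceil8\Delta/l\rceil}(\gl(B)).\]

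\begin{lemma}[\textbf{Lowering when the spin exceeds the levels}]\label{body}
Let $n$ be large and $m\le n$. Let $V\subseteq A_{\le L}^{\otimes m}$ be a constituent of height $a$, degree $D$, and spin $j\ge256L+8\Delta$. Then $\cU_LV$ has a constituent of height at most $a-\Delta$ and degree at most $D+2\Delta$.
\end{lemma}

\begin{proof}
\emph{Choice of a block.} We claim that for some block $B$, the space $V$ has a nonzero component on which
\begin{equation}\label{balanced}
j_2\ge|j_1-j_3|.
\end{equation}
For each place at which the ordered list of blocks can be cut, consider the spectral projection onto the subspace where the spin before the cut exceeds the spin after it. On the subspace $j_1>j_2+j_3$, the projections for the two cuts adjacent to $B$ both equal $1$. On the subspace $j_3>j_1+j_2$ they both equal $0$. If the claim failed, all these projections would agree on $V$. But the first is $0$ on $V$, and the last is $1$. So we may fix $B$ as claimed.

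\emph{Small blocks.} Project $V$ to an irreducible $\fg_B$-summand
\[S=V(a_1,b_1)\otimes \mathbb S_\nu(B)\otimes V(a_3,b_3)\]
in which it has a nonzero component satisfying \eqref{balanced}. Here $\mathbb S_\nu$ is a Schur functor. Let $V(a_2,b_2)\subseteq\mathbb S_\nu(B)$ be the type of the middle factor of that component, so that $D=\sum_r(a_r+b_r)$. We show that every critical height of $S$ is at most $D/2$.

The least $x$-degree in $\mathbb S_\nu(B)$ is at most $b_2$. So the critical height from the first factor is at most
\[a_1+b_2+b_3=\tfrac12(D+j_1-j_2-j_3)\le D/2.\]
The same holds for the last factor.

For the middle factor, it suffices to show that each $s_\gamma\nu$ has $x$-degree at most half the least degree occurring in $\mathbb S_\nu(B)$. Let $\xi_r$ and $\eta_r$ be the sums of the $r$ smallest $x$-degrees, and of the $r$ smallest degrees, of monomials in $B$. Since $\nu$ is a partition, summation by parts reduces the assertion to two conditions. We need $2\xi_r\le\eta_r$ for all $r$. We also need $2\xi_r+2\le\eta_r$ whenever the $r$th and $(r+1)$st smallest $x$-degrees differ. The values are
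\[\begin{array}{c|c|c|c}
B&\xi_r&\eta_r&\text{degrees differ at}\\ \hline
A_l,\ l\ge2&r(r-1)/2&rl&r=1,\dots,l\\
A_1\oplus A_2&0,0,1,2,4&1,2,4,6,8&r=2,4\\
A_1\oplus A_3&0,0,1,2,4,7&1,2,5,8,11,14&r=2,4,5
\end{array}\]
and the conditions hold in each case.

Now apply Lemma \ref{cohom} repeatedly, until the height is at most $a-\Delta$. At most $\Delta$ steps are needed, and each raises the degree by at most $2$. Before each step the height exceeds $a-\Delta>D/2$, and the spin is at least $j-4\Delta\ge4L\ge2w$. So the hypotheses of the lemma remain valid. The projection to $S$ commutes with $\fg_B$, so $U_\Delta(\fg_B)V$ has a constituent of the required type.

\emph{Large blocks.} Let $B=A_l$, and let $\Pi$ be the spectral projection defined by \eqref{balanced}. All operators now preserve the degree. Consider any constituent $V'$ of degree $D$ and height $a'$, with $a-\Delta<a'\le a$ and $\Pi V'\ne0$. Its spin satisfies $256\,l\le j'\le j$. There are two cases.

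(a) Suppose that $V'$ has a nonzero component on which
\[2\max(j_1,j_2,j_3)-(j_1+j_2+j_3)\le j'/2 .\]
Project $V'$ to a corresponding irreducible $\mathfrak r_B$-module. Its critical heights are at most $D/2+j'/4\le a-j/4<a-\Delta$. As above, Lemma \ref{cohom} shows that $U_\Delta(\mathfrak r_B)V'$ has a constituent of height at most $a-\Delta$.

(b) Otherwise, every nonzero component of $V'$ satisfies
\[j_2>j_1+j_3+j'/2\qquad\text{or}\qquad j_2<|j_1-j_3|-j'/2 .\]
An element $\Theta\in\gl(B)$ preserves $j_1$ and $j_3$, and changes $j_2$ by at most $2l<j'/2$. Hence $\Pi\Theta=\Theta\Pi$ on $V'$.

Let $v$ be a unit highest weight vector of $\Pi V'$. Normalize the Casimir operator to act by $p(p+2)$ in spin $p$. Let $\Omega$, $\Omega_2$, and $\Omega_{13}$ be the Casimir operators of all blocks together, of $B$, and of the blocks other than $B$. Expanding, and using $ev=0$, gives
\[\langle(\Omega+\Omega_2-\Omega_{13})v,v\rangle=2(j'+2)\langle h_lv,v\rangle .\]
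On the components of $v$ we have $j_2>j_1+j_3$, so $\Omega_2\ge\Omega_{13}$ there. Thus $\langle h_lv,v\rangle\ge j'/2\ge1$. By Lemma \ref{long}, the space $\gl(B)\Pi V'=\Pi\,\gl(B)V'$ has a constituent of height at most $a'-l/8$. So $\gl(B)V'$ has such a constituent that is not killed by $\Pi$.

Start from $V'=V$ and repeat. After at most $\lceil8\Delta/l\rceil$ steps of type (b), either the height is at most $a-\Delta$ or case (a) has occurred.
\end{proof}

\subsection{The general case}

To remove the bound on the levels, we set aside the $256$ tensor factors of highest level.

\begin{proof}[Proof of Theorem \ref{lower}]
Put $M=256$ and $\cU=\sum_{3\le L\le n^2}\cU_L\,U_M(\mathcal E)$. This space is stable under $\GL_2$ and satisfies (i).

For (ii) we use the Poincar\'e--Birkhoff--Witt bound
\[\dim U_N(\fg)\le\binom{K+N}{N}\le\exp(CK^{1/3}N^{2/3}),\qquad K=\dim\fg .\]
For a small block, $\dim U_\Delta(\fg_B)\le(\Delta+1)^{K}\le\exp(C\log^5n)$. For a large block $A_l$, taking $K=(l+1)^2$ and $N=\lfloor8\Delta/l\rfloor$ gives $\exp(C\Delta^{2/3})$. One further factor from $\gl(A_l)$, the spaces $U_\Delta(\mathfrak r_B)$ and $U_M(\mathcal E)$, and the choices of $L$ and $B$ together contribute at most $n^C$. Since $\Delta\ge n^{1/3}$, this proves (ii).

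Now let $V$ be as in (iii), with spin $j$ and degree $D$. Choose a summand $A_{l_1}\otimes\dots\otimes A_{l_n}$ to which $V$ projects nontrivially, and renumber so that $l_1\ge\dots\ge l_n$. Put $L=\max(l_M,3)$ and $l=l_1+\dots+l_M$. Let $\Pi$ be the projection onto
\[A_{l_1}\otimes\dots\otimes A_{l_M}\otimes A_{\le L}^{\otimes(n-M)} .\]
Let $X\subseteq A_{\le L}^{\otimes(n-M)}$ be spanned by the contractions of $\Pi V$ with linear forms on the first $M$ factors. Then $V$ embeds in $A_{l_1}\otimes\dots\otimes A_{l_M}\otimes X$. Hence $X$ has a constituent $V'$ of degree $D-l$ and height at most $a$.

We claim that $\cU_LV'$ has a constituent $V''$ of height at most $a-\Delta$ and degree at most $D-l+2\Delta$. If $V'$ has height at most $a-\Delta$, take $V''=V'$. Otherwise the spin of $V'$ is at least
\[j-2\Delta+l\ge18\Delta+M(L-3)\ge256L+8\Delta,\]
and Lemma \ref{body} applies.

It remains to put back the first $M$ factors. Choose distinct integers $k_1,\dots,k_M$ in the interval $(l/M+3,\ l/M+3+4M]$, different from $l_1,\dots,l_M$, with $k_r\equiv l_r \pmod\kappa$. They all exceed $L$. Put $H=A_{k_1}\otimes\dots\otimes A_{k_M}$, and let $\Pi'$ be the projection onto $H\otimes A_{\le L}^{\otimes(n-M)}$. For linear maps $\vartheta_r\colon A_{l_r}\to A_{k_r}$, with one-body operators $\Theta_r$, we have
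\[\Pi'\,\Theta_1\cdots\Theta_M=(\vartheta_1\otimes\dots\otimes\vartheta_M\otimes1)\,\Pi .\]
Indeed, a factor moved to level $k_r$ is never moved again, and $\Pi'$ forces it to be the $r$th factor. Hence $\Pi'U_M(\mathcal E)V\supseteq H\otimes X$. The operators in $\cU_L$ commute with $\Pi'$ and do not act on $H$. So $\Pi'\,\cU V\supseteq H\otimes V''$.

No $k_r$ exceeds the sum of the others. By the Clebsch--Gordan rule, $H$ therefore contains every spin between $0$ and $\sum k_r$ of the appropriate parity. If the spin of $V''$ is at least $\sum k_r$, then $H\otimes V''$ has a constituent of the same height as $V''$. Otherwise it has a constituent of spin at most $1$. Since $\sum k_r\le l+\Delta$, that constituent has height at most $(D+3\Delta+1)/2\le a-\Delta$. This proves (iii).
\end{proof}

\section{Log-concavity in low degrees}\label{SecLow}

Fix $C_0$. Put $k=\lfloor\sqrt n/2\rfloor$, and define
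\[I=\{(u,v)\in\mathbb Z_{\ge0}^2 : 0<u+v\le k,\ \kappa\mid u+v\},\qquad P(q,t)=\prod_{(u,v)\in I}\frac1{1-q^ut^v}.\]

\subsection{A factorization of the generating function}

Let $p_{uv}=\sum_{r=1}^n x_r^uy_r^v$. Let $\cH\subseteq A^{\otimes n}$ be the common kernel of the differential operators $p_{uv}(\partial)$ with $(u,v)\in I$. Let $\mathcal P$ be the algebra that these operators generate, and let $\mathcal P^\vee$ be its graded dual.

\begin{lemma}[\textbf{Separating the low power sums}]\label{free}
For large $n$, the algebra $\mathcal P$ is a polynomial ring on the $p_{uv}(\partial)$, the $\GL_2$-character of $\mathcal P^\vee$ is $P(q,t)$, and
\[A^{\otimes n}\cong\cH\otimes\mathcal P^\vee\]
as $\mathcal P$-modules, equivariantly for $W_n\times\GL_2$.
\end{lemma}

\begin{proof}
We show that the zero fiber of the map $(p_{uv})\colon(\Co^2)^n\to\Co^I$ has dimension $2n-|I|$. This holds wherever the differential is surjective. At any other point, the $n$ points of $\Co^2$ are all critical points of one nonconstant polynomial of degree at most $k$. So they lie on a curve of degree less than $k$. Such configurations form a set of dimension at most $n+k(k+1)/2\le2n-|I|$.

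Thus the $p_{uv}$ form a homogeneous regular sequence, and $A^{\otimes n}$ is free over the polynomial ring that they generate. The space $\cH$ is an equivariant complement to their ideal. So the two sides in the lemma have the same character.

Choose an equivariant projection $\pi$ onto $\cH$, and send $v\in A^{\otimes n}$ to the map $p\mapsto\pi(pv)$ from $\mathcal P$ to $\cH$. This assignment is $\mathcal P$-linear and equivariant. It is injective, because every nonzero $\mathcal P$-submodule meets $\cH$. Hence it is an isomorphism.
\end{proof}

Fix an even character $\chi$. Let $m(a,b)$ be the multiplicity of $\chi\otimes V(a,b)$ in $\cH$. It vanishes unless $\kappa\mid a+b$. By \eqref{char}, \eqref{Fchi}, and Lemma \ref{free},
\[F_\chi=G\cdot\sum_{a,b}m(a,b)\operatorname{ch}V(a,b),\qquad G(q,t):=P(q,t)\prod_{j=1}^n(1-q^{\kappa j})(1-t^{\kappa j}).\]
The Clebsch--Gordan rule now gives the exact formula
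\begin{equation}\label{exact}
d_i(\chi)=\sum_{\substack{0\le\beta\le\alpha\le i\\ \kappa\mid\alpha+\beta}}m(i-\beta,i-\alpha)\,G\sch{\alpha,\beta}.
\end{equation}
After cancellation $G=G_1G_2$, where
\[G_1=\prod_{\substack{(u,v)\in I\\ u,v\ge1}}\frac1{1-q^ut^v},\qquad G_2=\prod_{k<\kappa j\le\kappa n}(1-q^{\kappa j})(1-t^{\kappa j}).\]
Define
\[\widehat P(\alpha,\beta)=\inf_{0<q,t<1}P(q,t)\,q^{-\alpha}t^{-\beta}.\]
This number is an upper bound for the sum of the coefficients $[q^{\alpha'}t^{\beta'}]P$ over all $\alpha'\le\alpha$ and $\beta'\le\beta$.

\begin{lemma}[\textbf{The coefficients of $G$ and $P$}]\label{Gcoef}
Fix $0<\varepsilon,\delta<1$. Let $\beta\le\alpha\le C_0n^{3/2}$ with $\kappa\mid\alpha+\beta$. In (ii)--(iv), assume that $\alpha$ is large in terms of $C_0$, $\varepsilon$, and $\delta$.
\begin{itemize}
\item[(i)] If $\alpha<k$, then $G\sch{\alpha,\beta}\ge0$.
\item[(ii)] If $\beta\le\varepsilon\alpha$, then $|G\sch{\alpha,\beta}|$ and $\widehat P(\alpha,\beta)$ are both at most $\exp(C_2\varepsilon^{1/3}\alpha^{2/3})$, where $C_2$ is absolute.
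\item[(iii)] If $\beta\ge\varepsilon\alpha$, then, with constants depending on $C_0$ and $\varepsilon$,
\[G\sch{\alpha,\beta}\ge\exp(c\alpha^{2/3})\qquad\text{and}\qquad G\sch{\alpha,\beta}\ge\exp(-C\alpha^{1/3})\,\widehat P(\alpha,\beta).\]
\item[(iv)] There are $\alpha_1\le\alpha/2$ and $\beta_1\le\delta\alpha$ with $P\sch{\alpha_1,\beta_1}\ge\exp(c_1\delta^{1/2}\alpha^{2/3})$, where $c_1>0$ depends only on $C_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $T=\alpha^{1/3}$. Note that $\min(k,T)\ge cT$, with $c$ depending only on $C_0$.

(i) The factor $G_2$ does not affect this coefficient. The factor $G_1$ is the character of the symmetric algebra on $\bigoplus V(l-1,1)$, where $2\le l\le k$ and $\kappa\mid l$.

(ii) The coefficients of both $G$ and $P$ are bounded in absolute value by those of $\prod_{(u,v)\ne(0,0)}(1-q^ut^v)^{-1}$. At $q=e^{-z}$ and $t=e^{-z'}$, the logarithm of this product is $O(1/(zz')+1/z+1/z')$. Take $z=\varepsilon^{1/3}/T$ and $z'=\varepsilon^{-2/3}/T$.

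(iii) Write $q=e^{-z/T}$ and $t=e^{-z'/T}$. We first check that every point of a fixed box $\gamma\le z,z'\le1/\gamma$ is a peak of $G$ with scales $(T,T^2)$.

In a complex neighborhood of the box, $\log G_2$ and its derivatives in $z,z'$ are $O(T)$. The factor $(u,v)$ of $G_1$ contributes $O(e^{-c(u+v)/T})$ to each derivative of $\log G_1$ of order one, two, or three. So these derivatives are $O(T^2)$. At real points each factor of $G_1$ contributes a positive semidefinite matrix to the Hessian. The factors with $u+v\le\min(k,T)$ together contribute at least $cT^2$ in every direction. This gives (P1).

For (P2), the factor $G_2$ contributes at most $e^{CT}$ to $|\rho|$, and every factor of $G_1$ contributes at most $1$. Those with $u+v\le\min(k,T)$ contribute at most
\[\exp\Big(-c\sum_{(u,v)}\big(1-\cos(u\theta+v\varphi)\big)\Big).\]
The range of summation contains a parallelogram of side $cT$ in the lattice $\{(u,v):\kappa\mid u+v\}$. In the region of (P2), the phase of one of the two basis vectors of this lattice is at distance at least $c/T$ from $2\pi\mathbb Z$. Hence the sum is at least $c'T^2$, which gives (P2).

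Next we show that every $(\mu_1,\mu_2)\in[\varepsilon\alpha,\alpha]^2$ is the center of such a peak. Minimize
\[\Lambda(z,z')=\log G+(\mu_1z+\mu_2z')/T\]
over the box. We have $\Lambda(1,1)=O(T^2)$ and $\log G_1\ge0$. So the minimizer satisfies $z,z'\le C/\varepsilon$, with $C$ independent of $\gamma$. If $z=\gamma$ and $z'\le C/\varepsilon$, then for large $T$
\[-\partial_z\log G_1\ge c\sum_{u+v\le\min(k,T)}\frac{u}{u\gamma+vz'}\ge c'\,T^2\log(1/\gamma),\]
where the sum runs over factors of $G_1$ and $c'$ is independent of $\gamma$. Since $\mu_1/T\le T^2$, we get $\partial_z\Lambda<0$ when $\gamma$ is small. The same holds for $z'$. So for a suitable fixed $\gamma$ the minimizer is an interior point, and its center is $(\mu_1,\mu_2)$. By strict convexity and symmetry, it satisfies $z\le z'$ if $\mu_1\ge\mu_2$, with equality if $\mu_1=\mu_2$.

Here $\omega=T^2$. As a function of $(z,z')$, the difference $\mu_1-\mu_2$ vanishes on the diagonal and has gradient $O(T^3)$. So the peak with center $(\alpha,\beta)$ satisfies $1-t_0/q_0\ge c(\alpha-\beta)/\omega^2$. For a suitable $K$, Lemma \ref{saddle}(ii) therefore applies when $\alpha-\beta>K\omega$. Otherwise Lemma \ref{saddle}(i) applies at a peak on the diagonal. In both cases
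\[G\sch{\alpha,\beta}\ge e^{-CT}P(q_0,t_0)\,q_0^{-\alpha}t_0^{-\beta},\]
because $G\ge e^{-CT}P$ on the box. This gives both inequalities, since $q_0^{-\alpha}\ge e^{\gamma T^2}$.

(iv) Consider the generators $(u,v)\in I$ with $1\le u\le cT$ and $1\le v\le c\delta^{1/2}T$, where $c$ is small in terms of $C_0$. There are at least $c^2\delta^{1/2}T^2/3$ of them. A squarefree monomial in these generators has weight at most $(\alpha/4,\delta\alpha/4)$ in each coordinate. Such a weight can occur only in representations $V(\alpha_1,\beta_1)$ with $\alpha_1\le\alpha/2$ and $\beta_1\le\delta\alpha$. There are at most $\alpha^2$ of these, each of dimension at most $\alpha$. The claim follows by the pigeonhole principle.
\end{proof}

\subsection{Comparing the positive and negative terms}

One-body operators do not preserve $\cH$. The next lemma shows that a short product of them can reach only a limited part of $\mathcal P^\vee$.

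\begin{lemma}[\textbf{The reach of one-body operators}]\label{reach}
Let $\alpha\ge1$ and $D+\alpha\le n^2$. Let $\cH_D$ be the degree $D$ part of $\cH$. There is a $\GL_2$-subrepresentation $Z\subseteq\mathcal P^\vee$, with $\dim Z\le n^{C\alpha}$, such that every product of at most $\alpha$ one-body operators maps $\cH_D\otimes\mathcal P^\vee_{\le\alpha}$ into $\cH\otimes Z$.
\end{lemma}

\begin{proof}
Each $p_{uv}(\partial)$ is itself a one-body operator, so it acts on $\mathcal E$ by commutator. This makes $\mathcal E$ a $\mathcal P$-module. Let the generators of $\mathcal P$ act on tensor products by the Leibniz rule, and put
\[\mathcal M=\mathcal E^{\otimes\alpha}\otimes\mathcal P^\vee_{\le\alpha}.\]
Applying the operators in order defines a $\mathcal P$-linear map $\cH_D\otimes\mathcal M\to A^{\otimes n}$. Its image also accounts for shorter products, because $\mathcal E$ contains the identity.

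The image is killed by the annihilator $J$ of $\mathcal M$. This ideal is stable under $\GL_2$, and its codimension is at most $(\dim\mathcal M)^2\le n^{C\alpha}$. The subspace of $\cH\otimes\mathcal P^\vee$ killed by $J$ is $\cH\otimes J^\perp$. So we may take $Z=J^\perp$.
\end{proof}

We now prove Theorem \ref{low}, which completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{low}]
Choose $\delta<1/200$ so small that
\[\eta:=c_1\delta^{1/2}/4\ \ge\ 2C_3(3\delta)^{2/3}.\]
Then choose $\varepsilon<\delta$ with $C_2\varepsilon^{1/3}\le\eta$. Let $n$ be large, and let $i\le C_0n^{3/2}$.

For an index $(\alpha,\beta)$ in \eqref{exact}, abbreviate $M(\alpha,\beta)=m(i-\beta,i-\alpha)$. We single out two disjoint sets of indices, and give each index in them a weight $w(\alpha,\beta)$.
\begin{itemize}
\item An \emph{interior} index has $\alpha\ge\delta k$ and $\beta\ge\varepsilon\alpha$. Its weight is $G\sch{\alpha,\beta}$, which is positive.
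\item An \emph{edge} index has $\alpha\ge k$ and $\beta<\varepsilon\alpha$. Its weight is $\exp(\eta\alpha^{2/3})$.
\end{itemize}
By Lemma \ref{Gcoef}, every negative term of \eqref{exact} comes from an edge index. At an edge index, both $|G\sch{\alpha,\beta}|$ and $\widehat P(\alpha,\beta)$ are at most $w(\alpha,\beta)$.

Let $\mu$ be the maximum of $M\cdot w$ over all interior and edge indices. We may assume that there is such an index and that $\mu>0$, since otherwise \eqref{exact} has no negative term. We claim that every edge index satisfies
\begin{equation}\label{claim}
M(\alpha,\beta)\,w(\alpha,\beta)\le\mu\,\exp(-\eta\alpha^{2/3}).
\end{equation}
Granting this, $\mu$ is attained at an interior index, so $\mu$ is one of the terms of \eqref{exact}. There are at most $n^4$ terms. Hence
\[d_i(\chi)\ge\mu\big(1-n^4\exp(-\eta k^{2/3})\big)>0,\]
which proves the theorem.

To prove \eqref{claim}, fix an edge index with $M(\alpha,\beta)>0$. Put $\Delta=\lceil\delta\alpha\rceil$ and $(a,b)=(i-\beta,i-\alpha)$. Take $(\alpha_1,\beta_1)$ from Lemma \ref{Gcoef}(iv). Form the tensor product of the $\chi\otimes V(a,b)$-isotypic part of $\cH$ with the $V(\alpha_1,\beta_1)$-isotypic part of $\mathcal P^\vee$. Let $X$ be its isotypic component of type $V(a+\beta_1,b+\alpha_1)$. Since $a-b\ge\alpha_1$, this type occurs in $V(a,b)\otimes V(\alpha_1,\beta_1)$. Thus
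\begin{equation}\label{Xlow}
\dim X\ge\chi(1)\,M(\alpha,\beta)\exp(4\eta\alpha^{2/3}).
\end{equation}

The constituents of $X$ have spin at least $\alpha/3\ge40\Delta$, height at most $i+\Delta$, and degree at most $2i$. Let $\cU$ be the space given by Theorem \ref{lower} with parameter $2\Delta$. Let $\pi$ be the projection onto the sum of the isotypic components of height at most $i-\Delta$. Consider the $\GL_2$-equivariant map
\[X\longrightarrow\operatorname{Hom}\big(\cU,\pi(\cU X)\big),\qquad v\longmapsto\big(u\mapsto\pi(uv)\big).\]
By Theorem \ref{lower}(iii) it kills no constituent, so it is injective. Since $2\Delta\le3\delta\alpha$, our choice of $\delta$ gives
\begin{equation}\label{Xup}
\dim X\le\exp(\eta\alpha^{2/3}/2)\,\dim\pi(\cU X).
\end{equation}

The space $\cU X$ is $\chi$-isotypic. By Lemma \ref{reach} it lies in $\cH\otimes Z$, with $\dim Z\le n^{C\alpha}$. The least height in $V(a',b')\otimes V(\alpha_2,\beta_2)$ is $\max(a'+\beta_2,\ b'+\alpha_2)$. Suppose that this is at most $i-\Delta$, and put $(\alpha',\beta')=(i-b',i-a')$. Then $\beta'\ge\Delta$, $\alpha_2\le\alpha'$, and $\beta_2\le\beta'$. Therefore
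\[\dim\pi(\cU X)\le n^C\chi(1)\max_{\beta'\ge\Delta}\Big(M(\alpha',\beta')\,\min\big(n^{C\alpha},\widehat P(\alpha',\beta')\big)\Big).\]

Every index with $\beta'\ge\Delta$ is an interior index or an edge index, because $\varepsilon<\delta$. We check that each such index satisfies
\[\min\big(n^{C\alpha},\widehat P(\alpha',\beta')\big)\le w(\alpha',\beta')\exp(C\alpha^{8/15}).\]
For an edge index this follows from $\widehat P\le w$. For an interior index with $\alpha'\le\alpha^{8/5}$, it follows from the second inequality of Lemma \ref{Gcoef}(iii). For an interior index with $\alpha'>\alpha^{8/5}$, the first inequality gives $w(\alpha',\beta')\ge\exp(c\alpha^{16/15})$. This exceeds $n^{C\alpha}$, because $\alpha\ge k$.

Hence $\dim\pi(\cU X)\le n^C\chi(1)\,\mu\exp(C\alpha^{8/15})$. We combine this with \eqref{Xlow} and \eqref{Xup}. Since $8/15<2/3$ and $\alpha\ge k$, we obtain, for large $n$,
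\[M(\alpha,\beta)\exp(2\eta\alpha^{2/3})\le\mu .\]
This is \eqref{claim}.
\end{proof}

\end{document}
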